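\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbR}{\mathbb R}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\hM}{\widehat M}
\newcommand{\hD}{\widehat D}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ball}{\mathsf B}

\begin{document}
\title[Quantum Mabuchi K-energy on the sphere]{The quantum Mabuchi K-energy on the sphere:\\ tails and the range of couplings}
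\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the Mabuchi--Liouville path integral on the Riemann sphere for all $\gamma\in(0,2)$, a case left open by Lacoin, Rhodes and Vargas. We also determine, up to one endpoint, the set of couplings for which it converges. On the sphere the quantum K-energy is the difference between a renormalized entropy and a Coulomb energy, and these cancel when the area concentrates. We prove that the difference has a doubly exponential left tail with exponent $4/\gamma^2$, which is a quantum form of the logarithmic Hardy--Littlewood--Sobolev inequality. Its right tail is exponential, with an explicit rate. This yields a critical negative coupling, equal to $-1/12$ for pure gravity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}
\subsection{Setup, motivation and previous results}
Let $\bbS\subset\bbR^3$ be the unit sphere, with round metric $g$ and area measure $\sigma$. The Gaussian free field on $\bbS$ is the centered Gaussian field $X$ with covariance $-\log|x-y|+\kappa_0$, where $|x-y|$ is the distance in $\bbR^3$ and $\kappa_0$ is chosen so that $X$ has zero average. Fix $\gamma\in(0,2)$ and set
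\[
Q:=\frac2\gamma+\frac\gamma2,\qquad \fd:=2-\frac{\gamma^2}2=\gamma(Q-\gamma),\qquad p:=\frac4{\gamma^2}.
\]
Fix also finitely many distinct points $z_i\in\bbS$, called insertions, with weights $\alpha_i<Q$, and let
\[
\Phi:=X+H,\qquad H(x):=-\sum_i\alpha_i\log|x-z_i|.
\]
For $\zeta\in(0,2)$, the multiplicative chaos of a field $\varphi=X+f$ is the measure $M_\zeta=\e^{\zeta f}\lim_{\epsilon\to0}\epsilon^{\zeta^2/2}\e^{\zeta X_\epsilon}\sigma$, with $X_\epsilon$ the circle average. We write
\[
M:=M_\gamma,\qquad Z:=M(\bbS),\qquad \mu:=M/Z,\qquad D(A):=\partial_\zeta M_\zeta(A)\big|_{\zeta=\gamma}.
\]
Unless stated otherwise the field is $\varphi=\Phi$. The derivative chaos $D$ gives a meaning to $\int\varphi\e^{\gamma\varphi}\dd\sigma$. Its existence in the presence of insertions is part of Lemma~\ref{l:conv}. Define the renormalized entropy, the Coulomb energy and their difference by
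\begin{equation}\label{e:K}
\begin{gathered}
\Ent(A):=\gamma\frac{D(A)}{M(A)}-\log M(A),\qquad I:=-\iint\log|x-y|\,\mu(\dd x)\mu(\dd y),\\
\cK:=\Ent(\bbS)-\fd I .
\end{gathered}
\end{equation}
None of these changes when a constant is added to the field.

The interest in $\cK$ comes from two-dimensional gravity coupled to massive matter, where the Liouville action is corrected by the Mabuchi K-energy~\cite{FKZ,BFK}. Lacoin, Rhodes and Vargas~\cite{LRV} identified the quantum version of this term. It has the form
\begin{equation}\label{e:S}
\cS(\varphi,g)=\cE_g(\mu)+\frac4\fd\,\frac{\gamma D(\bbS)}{M(\bbS)},
\end{equation}
where $\cE_g$ collects the terms of the classical K-energy which involve the K\"ahler potential. On the round sphere $\cE_g(\mu)=-4I-4\kappa_0$, so that $\cS=\frac4\fd(\cK+\log Z)-4\kappa_0$. Inserting this action into the Liouville path integral of~\cite{DKRV}, with coupling $\beta\in\bbR$ and cosmological constant $\Lambda>0$, gives
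\begin{equation}\label{e:PI}
\langle F\rangle_{\beta,z}:=\prod_{i<j}|z_i-z_j|^{-\alpha_i\alpha_j}\int_\bbR \e^{\gamma sc}\,\rE\Big[F(\Phi+c)\,\e^{-\beta\cS(\Phi+c,g)-\Lambda\e^{\gamma c}Z}\Big]\dd c,
\end{equation}
where $s:=\gamma^{-1}(\sum_i\alpha_i-2Q)$. The question is when this measure is finite.

In~\cite{LRV} the path integral was constructed on surfaces of genus at least two, for $\gamma<1$ and positive $\beta$. There the Coulomb energy enters $\cS$ with a positive sign, and the work lies in bounding the entropy from below. The sphere is the one surface for which the sign is negative. The authors of~\cite{LRV} note that this does no harm for small $\gamma$, and pose the full treatment of low genus as an open problem.

The later works that we know of concern the entropy term alone. Jego~\cite{Jego} proved that mollified derivatives of the chaos converge in the whole subcritical phase. For the binary branching random walk, Bonnefont and Vargas~\cite{BV} studied the left tail of the derivative martingale in the $L^4$ phase. Chen, Huang and Ma~\cite{CHM} found the order of its logarithm in the whole subcritical phase, with an upper bound which is uniform in the starting height. They also proved that the tree analog of $D/M$ has all negative exponential moments.

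Bounds on the entropy alone cannot settle the problem on the sphere, since $I$ has no exponential moments of high order (see Lemma~\ref{l:neck}). Indeed, if $\mu$ is contracted into a ball of radius $\e^{-t}$, then $\Ent(\bbS)$ and $\fd I$ both grow by $\fd t$, so one has to exhibit a cancellation. For smooth measures and $\fd=2$, this cancellation is the logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and Loss~\cite{CL} and Beckner~\cite{Bec}. For $\mu$ no deterministic inequality can hold, as $\cK$ turns out to be unbounded from below.

\subsection{Results}
Our first result describes both tails of $\cK$. Let $\rP_\theta$ be the probability measure with density proportional to $Z^{-\theta}$ with respect to $\rP$. Thus $\rP_s$ is the Liouville measure at fixed area. Set
\[
\Delta:=Q-\max\big(\gamma,\max_i\alpha_i\big)\in(0,Q).
\]

\begin{theorem}\label{t:tails}
Let $\gamma\in(0,2)$ and $\theta\ge0$. There exist $C,c\in(0,\infty)$ such that for all $u\ge C$,
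\begin{equation}\label{e:left}
c\,\e^{4u/\gamma^2}\le-\log\rP_\theta(\cK\le-u)\le C\e^{4u/\gamma^2}.
\end{equation}
Moreover, as $u\to\infty$,
\begin{equation}\label{e:right}
-\log\rP_\theta(\cK\ge u)=\frac{2\Delta^2}{\fd}\,u+o(u).
\end{equation}
\end{theorem}

\subsubsection{Remarks on Theorem~\ref{t:tails}}
\begin{enumerate}
\item The proof of~\eqref{e:left} also applies to $\theta<0$, provided that $Z$ has a moment of order larger than $|\theta|$. By Lemma~\ref{l:mom} this includes $\theta=s$ with three insertions of weight $\gamma$, which is the unit area quantum sphere~\cite{AHS}. So~\eqref{e:left} holds for the quantum sphere for all $\gamma\in(0,2)$. We obtain~\eqref{e:right} for it only when $s\ge0$, that is, when $\gamma\ge\sqrt2$.
\item The two tails have different origins. To make $\cK$ small, we flatten the field down to distance $\e^{-2u/\gamma^2}$. To make it large, we pinch the surface into two halves of equal area, joined by a neck of conformal length $4u/\fd$.
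\end{enumerate}

We now turn to the path integral. Write $\lambda:=4\beta/\fd$, and let $\mathcal Z_\beta:=\rE[Z^{-s}\e^{-\lambda\cK}]$ be the partition function at fixed area.

\begin{theorem}\label{t:PI}
Let $\gamma\in(0,2)$ and assume the Seiberg bounds $\alpha_i<Q$ and $s>0$. Then $\langle1\rangle_{\beta,z}\in(0,\infty)$ if
\begin{equation}\label{e:range}
-\frac{\Delta^2}2<\beta<\frac{\fd s}4,
\end{equation}
and $\langle1\rangle_{\beta,z}=\infty$ if $\beta<-\Delta^2/2$ or $\beta\ge\fd s/4$. In the range~\eqref{e:range}, the total area has the Gamma law with shape $s-\lambda$ and rate $\Lambda$. At fixed area, $\mathcal Z_\beta$ is finite for all $\beta>-\Delta^2/2$ and infinite for all $\beta<-\Delta^2/2$, and
\[
\log\mathcal Z_\beta=\tfrac{\gamma^2}4\lambda\log\lambda+O(\lambda),\qquad\beta\to\infty .
\]
\end{theorem}

If all $\alpha_i\le\gamma$, the lower threshold equals $-(c_{\rm L}-25)/12$, where $c_{\rm L}=1+6Q^2$ is the Liouville central charge. For $\gamma^2=8/3$ this is $-1/12$. We do not decide the endpoint $\beta=-\Delta^2/2$. We also do not discuss the torus, where the Coulomb term is absent.

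The last result shows that the theory has the expected symmetries. For a M\"obius map $\tau$, let $|\tau'|$ be its derivative in the round metric, and put $\varphi^\tau:=\varphi\circ\tau+Q\log|\tau'|$. Let $S^{\rm cl}$ be the classical K-energy, normalized as in~\cite{LRV}.

\begin{theorem}\label{t:sym}
Almost surely $\cS(\Phi^\tau,g)=\cS(\Phi,g)$. Consequently, under the Seiberg bounds and in the range~\eqref{e:range},
\begin{equation}\label{e:cov}
\langle F(\varphi^\tau)\rangle_{\beta,\tau(z)}=\prod_i|\tau'(z_i)|^{-\alpha_i(Q-\alpha_i/2)}\,\langle F(\varphi)\rangle_{\beta,z}.
\end{equation}
If $\hat g=\e^\omega g$ with $\omega$ smooth, then $\cS(\Phi,\hat g)=\cS(\Phi+\frac Q2\omega,g)-S^{\rm cl}(\hat g,g)$. Hence the Weyl anomaly is that of Liouville theory multiplied by $\e^{\beta S^{\rm cl}(\hat g,g)}$.
\end{theorem}

\subsection{Proof overview}
We adapt the approach of Fels, Hartung and Louidor~\cite{FHL} to the hard wall problem on the binary tree. They cut the tree at the generation where the exponential tilt felt by each vertex is of order one. The subtrees are bounded from above by taking the most favorable starting height. A matching lower bound comes from pinning the field at that generation, at a cost proportional to the number of vertices. Finer questions are then reduced to a random walk along a branch.

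\subsubsection{The left tail}
Here the vertices are dyadic cells of the sphere. Under the tilt $\exp(-\e^{\fd l}D)$, the cells which feel a tilt of order one have diameter $\e^{-l}$, and there are about $\e^{2l}$ of them. An explicit supermartingale bounds their contribution uniformly over the coarse field (Proposition~\ref{p:D}). This continuum counterpart of the uniform bound in~\cite{CHM} serves here as a tool. It implies that every cell of diameter $\e^{-t}$ has entropy at least $\fd t$, up to a logarithmic error.

The cancellation is obtained in Proposition~\ref{p:HLS}. We cut the tree of cells where the mass drops below $\delta$, apply the chain rule for the entropy, and average over $\delta$. The average depth of the cut is the Coulomb energy plus a nonnegative surplus. This surplus pays for the Shannon entropy of the cut.

\subsubsection{The right tail}
To leading order, a scale at which a cluster has mass $m$ contributes $\fd m(1-m)\le\fd/4$ to $\cK$. So $\cK$ is essentially at most $\fd/4$ times the length of the tree of heavy cells. We split this tree into branches which carry independent random walks. Each walk has to climb against its drift, at a cost of at least $\Delta^2/2$ per unit length. The same exponent appears in the fusion estimates of Liouville theory~\cite{KRV,BW}. A single tilted branch gives the matching lower bound.

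\subsubsection*{Paper outline}
Sections~\ref{s:gen} and~\ref{s:gmc} contain preliminaries. The entropy of a single cell is treated in Section~\ref{s:cell}. The two parts of Theorem~\ref{t:tails} are proved in Sections~\ref{s:left} and~\ref{s:right}, and Theorems~\ref{t:PI} and~\ref{t:sym} in Section~\ref{s:PI}. Constants $C,c\in(0,\infty)$ may depend on $\gamma$, $\theta$ and the insertions, and may change from line to line.

\section{General preliminaries}\label{s:gen}
\subsection{White noise decomposition}
Let $\psi\ge0$ be a smooth radial function on $\bbR^3$, supported in $\{|x|<1/2\}$, with $\int\psi^2=1$. Then $\mathsf k:=\psi*\psi$ takes values in $[0,1]$, equals $1$ at the origin and vanishes outside the unit ball. With $W$ a white noise on $\bbR^3\times\bbR$, define
\begin{align*}
Y_t(x)&:=\int_0^t\!\!\int\e^{3r/2}\psi(\e^r(x-y))\,W(\dd y,\dd r),\\
R(x)&:=\int_{-\infty}^0\int\e^{3r/2}\big[\psi(\e^r(x-y))-\psi(\e^ry)\big]W(\dd y,\dd r).
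\end{align*}
These fields are smooth in $x$. Each $t\mapsto Y_t(x)$ is a Brownian motion, and $\dd\langle Y(x),Y(y)\rangle_t=\mathsf k(\e^t(x-y))\dd t$.

On $\bbS$, the covariance of $R+Y_\infty$ is $-\log|x-y|$ plus a constant. Hence we may take $R+Y_\infty=X+\mathcal N$, where the spherical average $\mathcal N$ is Gaussian and independent of $X$. Put $t_n:=n\log2$ and
\[
H_n(x):=-\sum_i\alpha_i\log(|x-z_i|\vee2^{-n}),\quad \Phi_n:=R+Y_{t_n}+H_n,\quad a_n:=\Phi_n-Qt_n.
\]
By uniqueness of the chaos~\cite{BP}, and by~\eqref{e:near} below, the limit of $\e^{\zeta\Phi_n-\zeta^2t_n/2}\sigma$ is $\e^{\zeta\mathcal N+\kappa_1\zeta^2}M_\zeta$ for some constant $\kappa_1$. The prefactor shifts all entropies by one deterministic constant. It has no other effect on the law of $(\mu,\cK)$ under $\rP_\theta$. Until Section~\ref{s:PI}, we therefore let $M_\zeta$ denote this limit.

\subsection{Cells}\label{ss:cells}
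Divide the boundary of $[-1,1]^3$ into dyadic squares of side $2^{-n-1}$ and project them radially onto $\bbS$. This gives the family $\cC_n$ of \emph{cells} of generation $n\ge0$. A cell $B$ of generation $n=n_B$ has four children, diameter at most $2^{-n}$, and area of order $4^{-n}$. For $r\ge1$, a ball of radius $r2^{-n}$ meets at most $Cr^2$ cells of $\cC_n$. Fix $x_B\in B$. With $\ball(x,r)$ the closed ball in $\bbR^3$, set
\[
B^+:=\ball(x_B,2\cdot2^{-n}),\qquad B^*:=\ball(x_B,6\cdot2^{-n}).
\]

The \emph{coarse field} of $B$ is the function $f_B:=\Phi_n-\Phi_n(x_B)$ on $B$. Write $G_B:=\sup_B|f_B|$, and $\Theta_{B,j}:=\sup_B|\Phi_j-\Phi_n|$ for $j\ge n$. We have $\rE(Y_t(x)-Y_t(y))^2\le C\e^{2t}|x-y|^2$. Standard bounds on Gaussian suprema and the Borell--TIS inequality then give, uniformly in $B$ and $j$,
\begin{equation}\label{e:osc}
\rP(G_B>u)\le C\e^{-cu^2},\qquad \rP\big(\Theta_{B,j}>C(j-n+u)\big)\le\e^{-u},\qquad u\ge0.
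\end{equation}

The fields $(\Phi_j-\Phi_n)_{j\ge n}$ on $B$ depend only on the noise in the \emph{fine region}
\[
\ball(x_B,\tfrac32 2^{-n})\times(t_n,\infty).
\]
If some cells have disjoint balls $B^+$, then their fine regions are disjoint, and all their coarse fields are determined by the noise outside these regions. Indeed, let $n_{B'}\ge n_B=n$. The field $f_B$ uses no noise after time $t_n$. After that time, $f_{B'}$ uses only the noise within distance $2^{-n_{B'}}+\frac122^{-n}$ of $x_{B'}$.

\subsection{Change of measure}
Let $Y$ be a centered Gaussian field, and let $h$ have Cameron--Martin norm $\|h\|$. The Cameron--Martin formula, combined with Jensen's or H\"older's inequality, gives
\begin{align}
\rP(Y-h\in E)&\ge\e^{-\|h\|^2/2}\,\rP(Y\in E)&&\text{if }E=-E,\label{e:CM1}\\
\rP(Y\in E)&\ge\e^{-(1+\eta)\|h\|^2/2}\,\rP(Y+h\in E)^{1+1/\eta}&&\text{for all }E\text{ and }\eta>0.\label{e:CM2}
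\end{align}
For $Y=X$ and $h$ of zero average, $\|h\|^2=\frac1{2\pi}\int|\nabla h|^2\dd\sigma$.

\section{Multiplicative chaos preliminaries}\label{s:gmc}
For $B\in\cC_n$, $j\ge n$, $\zeta\in\mathbb C$ and a bounded measurable function $f$ on $B$, let
\begin{equation}\label{e:Mhat}
\hM_{B,\zeta,j}(f):=4^n\int_B\exp\Big(\zeta(f+\Phi_j-\Phi_n)-\tfrac{\zeta^2}2(t_j-t_n)\Big)\dd\sigma .
\end{equation}
We omit $j$ for the limit as $j\to\infty$, and omit $\zeta$ when $\zeta=\gamma$. The derivatives in $\zeta$ at $\gamma$ are denoted by $\hD_{B,j}(f)$ and $\hD_B(f)$. Note that
\begin{equation}\label{e:mass}
M(B)=\e^{\gamma a_n(x_B)}\hM_B(f_B),\qquad \big|\log\hM_B(f)-\log\hM_B(0)\big|\le\gamma\|f\|_\infty .
\end{equation}

\subsection{Moment estimates}
The following moment bounds are known. See~\cite{BP}, and~\cite{DKRV} for the case with insertions. They are uniform in $B$ by Kahane's inequality, since $Y_\infty-Y_{t_n}$ has covariance $\log^+(2^{-n}/|x-y|)+O(1)$.

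\begin{lemma}\label{l:mom}
If $r<p$ and $r<\frac2\gamma(Q-\alpha_i)$ for all $i$, then $\sup_B\rE\hM_B(0)^r<\infty$ and $\rE Z^r<\infty$. This includes all $r<0$. For every $r<p$, the supremum over those cells for which $B^+$ contains no insertion is finite.
\end{lemma}

Let $U_l$ be the set of points within distance $2^{-l}$ of an insertion. For some $r_0\in(0,1)$ and all $n\le l\le j$,
\begin{equation}\label{e:near}
\rE\Big(4^n\int_{U_l}\e^{\gamma(\Phi_j-\Phi_n)-\gamma^2(t_j-t_n)/2}\dd\sigma\Big)^{r_0}\le C\e^{-c(l-n)}.
\end{equation}
To see this, split $U_l$ according to the nearest insertion $z_i$, and then into dyadic annuli of radius $2^{-l'}$, $l\le l'<j$, and a last ball, for which we put $l'=j$. On each piece $H_j-H_n=\alpha_i(t_{l'}-t_n)+O(1)$. Condition on the noise up to time $t_{l'}$ and use Jensen's inequality. The $r_0$-th moment of the piece is then at most
\[
C\exp\big((\tfrac12r_0^2\gamma^2-r_0\gamma(Q-\alpha_i))(t_{l'}-t_n)\big),
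\]
which decays exponentially when $r_0$ is small. Summing gives~\eqref{e:near}. By Fatou's lemma it also holds for $j=\infty$.

Next, set
\begin{equation}\label{e:JT}
m_n(x):=\mu(\ball(x,2^{-n})),\quad J:=\sum_{n\ge0}\int m_n\,\dd\mu,\quad T:=\sum_{n\ge0}\int\min(3m_n,1-m_n)\,\dd\mu .
\end{equation}
Then $I=J\log2+O(1)$ with a deterministic bound on the error, and $0\le T\le3J$.

\begin{lemma}\label{l:reg}
We have $\rP(\max_{B\in\cC_n}\mu(B)>\e^{-cn})\le C\e^{-cn}$. In particular, $\mu$ has no atoms and $J$ has an exponential moment.
\end{lemma}
\begin{proof}
Fix $r\in(1,p)$ and let $l=\lfloor\eta n\rfloor$. Off $U_l$ we have $|H|\le C(1+\eta n)$. So~\eqref{e:mass} and Lemma~\ref{l:mom}, used without insertions, give
\[
\sum_{B\in\cC_n}\rE M(B\setminus U_l)^r\le C\e^{C\eta n}\e^{-(r-1)(2-r\gamma^2/2)t_n}.
\]
This decays exponentially if $\eta$ is small. The mass of $U_l$ is controlled by~\eqref{e:near}, and $\rE Z^{-1}<\infty$. Markov's inequality gives the first claim. Thus, except with probability $C\e^{-cn_0}$, we have $\sup m_n\le C\e^{-cn}$ for all $n\ge n_0$, and then $J\le n_0+C$.
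\end{proof}

\subsection{Two representations of the entropy}
The next lemma uses the standard $L^r$ argument for complex martingales (cf.~\cite{Big,JSW}), with an extra step near the insertions.

\begin{lemma}\label{l:conv}
There are $\rho,r_1>0$ such that, for every $B\in\cC_n$ and bounded $f$, the functions~\eqref{e:Mhat} converge almost surely, uniformly in $|\zeta-\gamma|\le\rho$. Moreover,
\[
\rE\sup_{|\zeta-\gamma|\le\rho}\big|\hM_{B,\zeta}(f)-\hM_{B,\zeta,j}(f)\big|^{r_1}\le C\e^{C\|f\|_\infty-c(j-n)}.
\]
In particular the limit is analytic and $\hD_{B,j}(f)\to\hD_B(f)$. The convergence persists if the integrand is multiplied by a bounded deterministic function of $(x,\zeta)$ which is analytic in $\zeta$.
\end{lemma}
\begin{proof}
It suffices to prove the bound, with $r_1<1$, for the increment from $j$ to $j+1$. Let $m=j-n$ and $l=n+\lfloor\eta m\rfloor$, and split $B$ into $B\setminus U_l$ and $B\cap U_l$.

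On $B\setminus U_l$ we have $H_{j+1}=H_j$ and $|H_j-H_n|\le C\eta m$. This part of the increment is therefore a sum of $4^m$ terms, one for each cell of generation $j$, which are centered given the noise up to time $t_j$. They split into a bounded number of conditionally independent families. For $r\in(1,2\wedge p)$, the von Bahr--Esseen inequality bounds the $r$-th absolute moment of the sum by
\[
C\e^{C\|f\|_\infty+C\eta m}\,4^{(1-r)m}\exp\Big(\tfrac{t_m}2\big(r(r-1)(\operatorname{Re}\zeta)^2+r(\operatorname{Im}\zeta)^2\big)\Big).
\]
If $\eta$ and $\rho$ are small, this decays exponentially in $m$ for $|\zeta-\gamma|\le2\rho$. Cauchy's formula turns it into a bound on the supremum over $|\zeta-\gamma|\le\rho$.

On $B\cap U_l$ we bound the two integrals separately. The modulus of the $j$-th integrand is at most its value at $\zeta=\gamma$ times $\exp(C\rho(\|f\|_\infty+\Theta_{B,j}+m))$. Apply the Cauchy--Schwarz inequality with $r_1=r_0/2$, together with~\eqref{e:near} and~\eqref{e:osc}. This gives the bound $C\e^{C\|f\|_\infty+C\rho m-c\eta m}$, and we take $\rho$ small compared with $\eta$. A bounded analytic factor affects neither step.
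\end{proof}

The first representation is the chain rule. For a finite partition $\cP$ of $\bbS$ into cells, the additivity of $M$ and $D$ gives
\begin{equation}\label{e:chain}
\Ent(\bbS)=\sum_{B\in\cP}\mu(B)\big(\Ent(B)+\log\mu(B)\big).
\end{equation}
For the second, let $\xi_B(f):=\gamma\hD_B(f)/\hM_B(f)-\log\hM_B(f)$ and $\xi_B:=\xi_B(f_B)$. For $B\in\cC_n$ we have
\[
D(B)=\e^{\gamma a_n(x_B)}\big(\hD_B(f_B)+(\Phi_n(x_B)-\gamma t_n)\hM_B(f_B)\big).
\]
Together with~\eqref{e:mass}, this shows that
\begin{equation}\label{e:scale}
\Ent(B)=\fd t_n+\xi_B .
\end{equation}

\section{Control of the entropy of a cell}\label{s:cell}
\subsection{Lower bound}
The goal of this subsection is the following bound, which holds for all cells at once.

\begin{proposition}\label{p:cell}
There is a random variable $\Xi\ge1$ with an exponential moment such that, almost surely, $\xi_B\ge-p^{-1}\log(\Xi+Cn_B)$ for all cells $B$.
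\end{proposition}

It follows from an estimate in which the constants do not depend on the starting heights.

\begin{proposition}\label{p:D}
For all cells $B$, all bounded measurable $f$ and all $v>0$,
\[
\rP\big(\hD_B(f)\le-v\big)\le C\e^{-cv^p}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{p:cell}]
For $a\in\bbR$, let $m_a:=\e^{\gamma a}\hM_B(f_B)$. Then $\gamma\hD_B(f_B+a)=m_a(\xi_B+\log m_a)$. Suppose that $\xi_B\le-\log v$ and that $\log\hM_B(f_B)\in[i,i+1)$ for an integer $i$. The choice $\gamma a=\log v-i-2$ gives $m_a\in[\e^{-2}v,\e^{-1}v)$, and hence $\gamma\hD_B(f_B+a)\le-\e^{-2}v$.

We apply Proposition~\ref{p:D} conditionally on $f_B$ and sum over $|i|\le K$. Since $\rE|\log\hM_B(f_B)|\le C$, this gives
\[
\rP(\xi_B\le-\log v)\le C/K+CK\e^{-cv^p},\qquad K\ge1 .
\]
Taking $K=\e^{cv^p/2}$ shows that $\rP(\e^{-p\xi_B}\ge u)\le C\e^{-cu}$, uniformly in $B$. As $|\cC_n|\le C4^n$, a union bound shows that $\Xi:=1\vee\sup_B(\e^{-p\xi_B}-Cn_B)$ has an exponential tail when $C$ is large.
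\end{proof}

For Proposition~\ref{p:D}, write $w(t,x):=(x-\gamma t)\e^{\gamma x-\gamma^2t/2}$ and $\mathcal L:=\partial_t+\frac12\partial_x^2$. We need the following function. It is built from the classical subsolution for the Fisher--KPP equation, in which a slightly steeper exponential is subtracted.

\begin{lemma}\label{l:sub}
There are $t_*>0$ and a smooth function $V\le w$ on $[t_*,\infty)\times\bbR$, bounded on bounded time intervals, such that $\mathcal LV\ge\pi\e^{-2t}(\partial_xV)^2$.
\end{lemma}
\begin{proof}
Fix $\eta\in(0,\gamma)$ with $2\gamma\eta<\fd$. Put
\[
y=x-\gamma t,\qquad E=\e^{\gamma y+\gamma^2t/2},\qquad q=\e^{\eta(y-\eta t)},\qquad v:=E\,(y-q).
\]
Then $Ey=w$ and $Eq=\e^{-\eta^2t/2}\e^{(\gamma+\eta)x-(\gamma+\eta)^2t/2}$. Hence $\mathcal Lv=\frac12\eta^2Eq$.

Let $\Psi$ be smooth, convex and nondecreasing, constant on $(-\infty,0]$ and equal to the identity on $[1,\infty)$. Define $V=v$ for $y\le\eta t$, and $V=\Psi(v)$ for $y>\eta t$. If $t$ is large, then $v>1$ at $y=\eta t$ and $v\le0$ for $y\ge2\eta t$. So $V$ is smooth, and bounded on bounded time intervals. Also $V\le w$: we have $v\le w$ everywhere, and $\Psi(v)\le v\vee1\le w$ for $y>\eta t$.

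Let $\chi=1$ for $y\le\eta t$, and $\chi=\Psi'(v)\in[0,1]$ otherwise. By convexity,
\[
\mathcal LV\ge\tfrac12\eta^2\chi Eq,\qquad(\partial_xV)^2\le\chi(\partial_xv)^2 .
\]
Where $\chi>0$ we have $y\le2\eta t$ and $q\le1+|y|$, so that $|\partial_xv|\le CE(1+|y|)$. There,
\[
\frac{\e^{-2t}(\partial_xv)^2}{Eq}\le C(1+|y|)^2\e^{(\gamma-\eta)y+(\eta^2-\fd)t}\le C(1+t)^2\e^{(2\gamma\eta-\fd)t}.
\]
The right-hand side tends to zero, so the claim holds for large $t_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:D}]
Let $l\ge0$, and for $t\ge l+t_*$ set $V_l(t,x):=\e^{2l}V(t-l,x-\gamma l)$. Then
\[
\mathcal LV_l\ge\pi\e^{-2t}(\partial_xV_l)^2,\qquad V_l\le\e^{\fd l}w,\qquad V_l(l+t_*,\cdot)\ge-C_1\e^{2l}.
\]
Let $B\in\cC_n$ and $\nu=4^n\sigma|_B$, so that $\nu(B)\le C$. For a bounded function $\tilde f$, consider
\[
\mathcal V_t:=\int V_l\big(t,\tilde f+Y_{t_n+t}-Y_{t_n}\big)\dd\nu .
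\]
For $x\in\bbS$ we have $\sigma(\ball(x,r))\le\pi r^2$, and so $\int\mathsf k(2^n\e^t(x-y))\nu(\dd y)\le\pi\e^{-2t}$. By It\^o's formula and the Schur test, the quadratic variation of $\mathcal V$ grows at rate at most $\pi\e^{-2t}\int(\partial_xV_l)^2\dd\nu$. This is at most the drift $\int\mathcal LV_l\,\dd\nu$ of $\mathcal V$. Therefore $\e^{-\mathcal V_t}$ is a supermartingale, and $\rE\e^{-\mathcal V_t}\le\exp(C_2\e^{2l})$ for every $\tilde f$.

Take $\tilde f=f+H_j-H_n$ and $t=t_j-t_n$, so that $\mathcal V_t\le\e^{\fd l}\hD_{B,j}(f)$. Letting $j\to\infty$, Fatou's lemma gives
\[
\rE\exp\big(-\e^{\fd l}\hD_B(f)\big)\le\exp(C_2\e^{2l}).
\]
For $v\ge2C_2$, choose $l$ so that $v=2C_2\e^{\gamma^2l/2}$. By Markov's inequality the probability in question is at most $\exp(-C_2\e^{2l})=\e^{-cv^p}$.
\end{proof}

\subsection{Upper bound}
In the other direction a crude estimate is enough.

\begin{lemma}\label{l:cellup}
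For all $B$, all bounded $f$ and all $u\ge1$, we have $\rP\big(\xi_B(f)>C(\|f\|_\infty+u)\big)\le C\e^{-u}$.
\end{lemma}
\begin{proof}
Let $v=\|f\|_\infty+u$ and $j=n_B+\lceil C'v\rceil$ with $C'$ large. We omit $B$ and $f$ from the notation. By Lemmas~\ref{l:mom} and~\ref{l:conv}, Cauchy's formula and~\eqref{e:osc}, the following hold except with probability $C\e^{-u}$:
\[
\hM\ge\e^{-2v},\qquad|\hM-\hM_j|+|\hD-\hD_j|\le\e^{-2v},\qquad\Theta_j\le Cv .
\]
Differentiating~\eqref{e:Mhat} gives $\hD_j\le(\|f\|_\infty+\Theta_j)\hM_j$. Hence $\hD\le Cv\hM$ and $-\log\hM\le2v$.
\end{proof}

\section{Sharp control of the left tail}\label{s:left}
\subsection{A logarithmic Hardy--Littlewood--Sobolev inequality}
Recall $J$ and $T$ from~\eqref{e:JT}. The next inequality is used for both tails.

\begin{proposition}\label{p:HLS}
Almost surely,
\begin{equation}\label{e:HLS}
\cK\ge\fd T\log2-\log(1+T)-p^{-1}\log(\Xi+J)-C .
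\end{equation}
In particular, $\e^{-p\cK}\le C(\Xi+J)$.
\end{proposition}
\begin{proof}
Fix $\delta\in(0,\frac14)$ and let $N_\delta(x):=\#\{n\ge0:m_n(x)>\delta\}$. Consider the cells $B$ such that $m_{n_B}\le\delta$ everywhere on $B$. This property passes to children. As $\mu$ has no atoms, the maximal such cells form a finite partition $\cP$.

Let $n(x)$ be the generation of the cell of $\cP$ which contains $x$. Clearly $n(x)\ge N_\delta(x)$. If $n=n(x)\ge2$, then the parent of this cell contains a point $y$ with $m_{n-1}(y)>\delta$, and so $m_{n-2}(x)>\delta$. This has two consequences. First,
\[
N_\delta(x)\le n(x)\le N_\delta(x)+1.
\]
Second, $\cP$ has at most $C/\delta$ cells in each generation, because the balls $\ball(x_B,4\cdot2^{-n})$, $B\in\cC_n$, have bounded overlap.

We next bound the spread of $n(x)$. If $N_\delta(y)<n<N_\delta(x)$, then $m_n(x)>\delta\ge m_{n-1}(y)$, which forces $|x-y|>2^{-n}$. Summing over $n$ and integrating,
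\[
\iint\big(N_\delta(x)-N_\delta(y)-1\big)^+\mu(\dd x)\mu(\dd y)\le T_\delta:=\sum_{n\ge0}\int 1_{\{m_n>\delta\}}(1-m_n)\,\dd\mu .
\]
So there is an integer $n_0$ with $\int|n(x)-n_0|\,\mu(\dd x)\le2T_\delta+3$. An integer-valued variable with first absolute moment $a$ has Shannon entropy at most $\log(1+a)+C$, by comparison with a two-sided geometric law. A cell of $\cP$ is specified by its generation and one of at most $C/\delta$ labels. Therefore
\[
-\sum_{B\in\cP}\mu(B)\log\mu(B)\le\log(C/\delta)+\log(1+T_\delta).
\]

Write $\bar N_\delta=\int N_\delta\,\dd\mu$. Combining the last bound with~\eqref{e:chain}, \eqref{e:scale}, Proposition~\ref{p:cell} and Jensen's inequality, we get
\[
\Ent(\bbS)\ge\fd\bar N_\delta\log2-p^{-1}\log(\Xi+C+C\bar N_\delta)-\log(C/\delta)-\log(1+T_\delta).
\]
Now average over $\delta$, uniformly in $(0,\frac14)$. The average of $1_{\{m>\delta\}}$ is
\[
\min(4m,1)=m+\min(3m,1-m).
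\]
Hence $\bar N_\delta$ averages to $J+T\le4J$, and $T_\delta$ averages to at most $\frac43T$. The average of $\log(C/\delta)$ is finite. Jensen's inequality and $I=J\log2+O(1)$ now give~\eqref{e:HLS}. The last claim holds because $\fd T\log2-\log(1+T)$ is bounded from below.
\end{proof}

\subsection{Pinning the field}
\begin{lemma}\label{l:pin}
For all $n\ge1$, we have $\rP\big(\cK\le C-\gamma^2t_n/2\big)\ge\exp(-C4^n)$.
\end{lemma}
\begin{proof}
Write $Y=Y_{t_n}$. To each $B\in\cC_j$ attach the increment of $Y$ from the marked point of its parent to $x_B$, or the value $Y(x_B)$ if $j=0$. Its standard deviation is at most $C2^{n-j}$. Consider the event that its modulus is at most $2^{-|n-j|/2}$. This has probability at least $c2^{-3(n-j)/2}$ if $j\le n$, and at least $\exp(-C\e^{-c2^{j-n}})$ if $j>n$.

By \v Sid\'ak's inequality~\cite{Sid}, all these events hold with probability at least the product of their probabilities, which is at least $\e^{-C4^n}$. When they hold, $\sup_\bbS|Y|\le C$. The function $h=-\sum_i\alpha_i\rE[Y(z_i)Y(\cdot)]$ equals $-H_n+O(1)$ and satisfies $\|h\|^2\le Cn$. By~\eqref{e:CM1} and the independence of $R$,
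\[
\rP\big(\sup\nolimits_\bbS|\Phi_n|\le C_1\big)\ge\e^{-C4^n}.
\]

Condition on the noise up to time $t_n$, and suppose that this event holds. By Lemmas~\ref{l:mom} and~\ref{l:cellup}, if $K$ is large then each of the events
\[
\big\{\xi_B\le K,\ |\log\hM_B(f_B)|\le K\big\},\qquad B\in\cC_n,
\]
has conditional probability as close to one as we wish. Each depends only on the fine region of $B$, so they have a dependency graph of bounded degree. By the Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS}, they hold simultaneously with conditional probability at least $\e^{-C4^n}$.

In that case $\mu(B)\le C4^{-n}$ for all $B\in\cC_n$, by~\eqref{e:mass}. Then~\eqref{e:chain} and~\eqref{e:scale} give $\Ent(\bbS)\le(\fd-2)t_n+C$. Since $I\ge-\log2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of~\eqref{e:left}]
Suppose first that $\theta=0$. By Propositions~\ref{p:HLS} and~\ref{p:cell} and Lemma~\ref{l:reg}, the variable $\e^{-p\cK}$ has an exponential moment. This gives the first inequality. For the second, use Lemma~\ref{l:pin} with the least $n$ such that $\gamma^2t_n/2\ge u+C$. For this $n$ we have $4^n\le C\e^{pu}$.

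For general $\theta$, the density $\dd\rP_\theta/\dd\rP$ has a moment of order larger than one and a moment of negative order. H\"older's inequality then gives $c\rP(E)^C\le\rP_\theta(E)\le C\rP(E)^c$ for all events $E$, which suffices.
\end{proof}

\section{The right tail: reduction to random walks along branches}\label{s:right}
\subsection{Lower bound}
\begin{lemma}\label{l:neck}
For small $\eta>0$, let $E_t:=\{T\log2\ge(\frac14-2\eta)t,\ Z\le\e^{\eta t}\}$. Then
\[
\liminf_{t\to\infty}t^{-1}\log\rP(E_t)\ge-\Delta^2/2-C\eta .
\]
\end{lemma}
\begin{proof}
Suppose first that some insertion $z$ has weight $Q-\Delta$. Let $\varrho(x)$ be minus the logarithm of the modulus of $x$ in the stereographic coordinate centered at $z$. Thus $|x-z|\asymp\e^{-\varrho(x)}$ where $\varrho\ge0$. Put $A_0=\{\varrho<1\}$, and $A_j=\{j\le\varrho<j+1\}$ for $j\ge1$.

For a suitable $n=j/\log2+O(1)$, the set $A_j$ contains a cell of $\cC_n$ and is covered by boundedly many of them. Moreover $a_n(z)=R(z)+Y_{t_n}(z)-\Delta t_n+O(1)$. By~\eqref{e:mass}, \eqref{e:osc}, Lemma~\ref{l:mom} and the Borel--Cantelli lemma, $\log M(A_j)=-\gamma\Delta j+o(j)$ almost surely. So, with probability tending to one as $t\to\infty$,
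\begin{equation}\label{e:typ}
|\log M(A_j)+\gamma\Delta j|\le\eta^3(j\vee t)\qquad\text{for all }j\ge0.
\end{equation}

Let $\chi$ be continuous, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$, and linear in between. For $\kappa\in\eta\mathbb Z$ with $|\kappa|\le\eta^2t$, define
\[
\phi_\kappa(r):=\Delta\min(r^+,t)-\eta\big(\min(r,t-r)\big)^++\kappa\chi(r/t).
\]
The spherical average of $\phi_\kappa\circ\varrho$ is $O(1)$. Let $h_\kappa$ be this function minus its average. By conformal invariance, $\|h_\kappa\|^2=\int(\phi_\kappa')^2\le(\Delta+2\eta)^2t$.

Assume~\eqref{e:typ}, and consider the measure $\e^{\gamma\phi_\kappa\circ\varrho}M$ for large $t$. It gives mass $M_{\rm out}$ to $\{\varrho<\eta t\}$ and mass $\e^{\gamma\kappa}M_{\rm in}$ to $\{\varrho>(1-\eta)t\}$. Here $M_{\rm out}$ and $M_{\rm in}$ do not depend on $\kappa$, and both are $\e^{O(\eta^3t)}$. The region in between has mass at most $\exp(-\gamma\eta^2t+\gamma|\kappa|+O(\eta^3t))$. So there is an admissible $\kappa=O(\eta^3t)$ for which each of the two ends carries a fraction at least $\frac12-\eta$ of the total mass.

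For this $\kappa$, let $x$ be in the inner end and let $C\e^{-(1-\eta)t}\le2^{-n}\le c\e^{-\eta t}$. The ball $\ball(x,2^{-n})$ contains the inner end and misses the outer one, so its normalized mass is within $\eta$ of $\frac12$. Hence the field $X+h_\kappa$ has
\[
T\log2\ge(\tfrac12-\eta)^2\big((1-2\eta)t-C\big),\qquad Z=\e^{O(\eta^3t)},
\]
and so it belongs to $E_t$. There are at most $t$ admissible values of $\kappa$. For one of them, therefore, $\rP(X+h_\kappa\in E_t)\ge1/(2t)$. The claim now follows from~\eqref{e:CM2}.

If there is no such insertion, then $\Delta=Q-\gamma$. Let $\rP^x$ be the law of the field shifted by $\gamma$ times its covariance with the point $x$. Up to an additive constant, this shift adds an insertion of weight $\gamma$ at $x$. Girsanov's formula gives
\[
\e^{\eta t}\rP(E_t)\ge\rE[Z1_{E_t}]=c\int\e^{\gamma H(x)}\rP^x(E_t)\,\sigma(\dd x).
\]
The first case applies to $\rP^x$ for every $x\notin\{z_i\}$, and Fatou's lemma concludes the proof.
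\end{proof}

\subsection{Upper bound}
Fix $\delta\in(0,1)$. Below, only constants written $C_\delta$ depend on $\delta$. Call a cell \emph{heavy} if $\mu(B^*)>\delta$. The set $\cT$ of heavy cells is finite and closed under taking parents. Let $\cP$ be the partition formed by the maximal cells which are not heavy.

Call $B$ \emph{massive} if $\mu(B)>c_1\delta$. We choose $c_1$ so that, whenever $B$ is heavy, $B^*$ meets a massive cell of the same generation. Go through the massive cells in order of decreasing generation, and keep a cell if its ball $B^+$ is disjoint from those of the cells kept so far. This yields cells $B_1,\dots,B_k$ with $k\le C/\delta$, generations $n_1\ge\dots\ge n_k$, and marked points $x_j$.

Let $b_j\in[0,n_j]$ be the least integer $b\ge0$ for which $\ball(x_j,2\cdot2^{-b})$ is disjoint from all $B_i^+$, $i<j$. The $j$-th \emph{branch} consists of the generations $b_j,\dots,n_j$ at the point $x_j$. The total length of the branches is
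\[
L:=\sum_{j\le k}(n_j-b_j+1).
\]
We shall prove the following three lemmas.

\begin{lemma}\label{l:geo}
We have $|\cT|\le CL+C_\delta$ and $\sum_{B\in\cP}\mu(B)n_B\le J+L/4+C_\delta$.
\end{lemma}
\begin{lemma}\label{l:len}
For every $\delta$, we have $\limsup_{t\to\infty}t^{-1}\log\rP(L\log2>t)\le-\Delta^2/2$.
\end{lemma}
\begin{lemma}\label{l:err}
For every $\epsilon>0$ there is $\delta$ such that, for all large $t$,
\[
\rP\Big(\sum_{B\in\cP}\mu(B)\xi_B>2\epsilon t,\ L\log2\le t\Big)\le\e^{-\Delta^2t}.
\]
\end{lemma}

\begin{proof}[Proof of~\eqref{e:right}]
Since $\log\mu(B)\le0$, it follows from~\eqref{e:chain}, \eqref{e:scale} and Lemma~\ref{l:geo} that
\[
\cK\le\tfrac\fd4L\log2+\sum_{B\in\cP}\mu(B)\xi_B+C_\delta .
\]
Lemmas~\ref{l:len} and~\ref{l:err} then give $\rP(\cK\ge(\fd/4+3\epsilon)t)\le\e^{-\Delta^2t/2+o(t)}$. The same holds under $\rP_\theta$ by H\"older's inequality, because $Z^{-\theta}$ has all positive moments.

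Conversely, by~\eqref{e:HLS} we have $\cK\ge\fd(\frac14-3\eta)t$ on $E_t\cap\{\Xi+J\le t^2\}$ when $t$ is large. Also $Z^{-\theta}\ge\e^{-\theta\eta t}$ on $E_t$, and $\rP(\Xi+J>t^2)\le C\e^{-ct^2}$. So Lemma~\ref{l:neck} gives
\[
\rP_\theta\big(\cK\ge\fd(\tfrac14-3\eta)t\big)\ge\e^{-\Delta^2t/2-C\eta t}
\]
for large $t$. It remains to let $\epsilon$ and $\eta$ tend to zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:geo}]
Call $n$ exceptional if $n<5$, or if some distance $|x_i-x_j|$ lies in $(2^{-n},5\cdot2^{-n}]$. There are at most $C_\delta$ exceptional generations. Every generation contains at most $C/\delta$ heavy cells.

Let $n$ be non-exceptional and let $B\in\cC_n$ be heavy. A massive cell of generation $n$ has its marked point within $7\cdot2^{-n}$ of $x_B$. By the selection rule, there is then $j$ with $n_j\ge n$ and $|x_j-x_B|\le11\cdot2^{-n}$. Let $i\le j$ be the least index with $|x_i-x_j|\le2^{-n}$. For $i'<i$ we have $|x_{i'}-x_j|>5\cdot2^{-n}$, and so $|x_{i'}-x_i|>4\cdot2^{-n}$. It follows that $b_i\le n\le n_i$. Moreover $B\subset\ball(x_i,13\cdot2^{-n})$.

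Let $\Omega_n$ be the union of the heavy cells of generation $n$. We have shown that $\Omega_n$ is covered by $w_n:=\#\{i:b_i\le n\le n_i\}$ balls of radius $13\cdot2^{-n}$. Since $\sum_nw_n=L$, the first claim follows.

For the second claim, split $\Omega_n$ into $w_n$ disjoint sets of diameter at most $2^{5-n}$, with masses $q_i$. Then
\[
\mu(\Omega_n)-\int m_{n-5}\,\dd\mu\le\sum_i(q_i-q_i^2)\le w_n/4 .
\]
Sum over $n$ and use $\sum_{B\in\cP}\mu(B)n_B=\sum_n\mu(\Omega_n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:len}]
Fix $K,\epsilon>0$. Let $\mathcal G$ be the event that no massive cell has generation above $Kt$, and that all cells of generation at most $Kt$ satisfy
\[
G_B\le\epsilon t,\qquad\hM_B(0)\ge\e^{-\gamma\epsilon t}.
\]
By Lemma~\ref{l:reg}, \eqref{e:osc} and the negative moments in Lemma~\ref{l:mom}, we may fix $K$ so that $\rP(\mathcal G^c)\le\e^{-\Delta^2t}$ for large $t$.

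On $\mathcal G$, \eqref{e:mass} gives $a_m(x)\le\gamma^{-1}\log Z+3\epsilon t$ for all $x$ and all $m\le Kt$. For $B\in\cC_n$, put $a_B^*:=a_n(x_B)+\gamma^{-1}\log\hM_B(0)$. If $B$ is massive and $t$ is large, then $a_B^*\ge\gamma^{-1}\log Z-2\epsilon t$ on $\mathcal G$. Thus the walk leading to a massive cell ends near its maximum:
\begin{equation}\label{e:top}
a_B^*\ge a_m(x_B)-5\epsilon t\qquad\text{for all }m\le n .
\end{equation}

We first treat a single branch, given by $B\in\cC_n$ and $b\le n$. Write $x=x_B$. Let $l$ be the largest integer in $[b,n]$ such that $\ball(x,2\cdot2^{-l})$ contains an insertion, and let $l=b$ if there is none. Put $q=\Delta$ if $B^+$ contains an insertion, in which case $l=n$. Otherwise put $q=Q$. Define
\[
\Pi(B,b):=\exp\big(\Delta(a_l(x)-a_b(x))+q(a_B^*-a_l(x))\big).
\]
The exponent equals $\Delta(a_B^*-a_b(x))+(q-\Delta)(a_B^*-a_l(x))$. So by~\eqref{e:top},
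\begin{equation}\label{e:Pi1}
\Pi(B,b)\ge\e^{-5Q\epsilon t}\qquad\text{on }\mathcal G,\text{ if }B\text{ is massive}.
\end{equation}

The variables $a_l(x)-a_b(x)$, $a_n(x)-a_l(x)$ and $\hM_B(0)$ are independent. The first is Gaussian with variance $t_l-t_b$ and mean at most $-\Delta(t_l-t_b)+C$. The second is Gaussian with variance $t_n-t_l$ and mean $-Q(t_n-t_l)+O(1)$. The third has a bounded moment of order $q/\gamma$ by Lemma~\ref{l:mom}, since $Q/\gamma<p$ and $\Delta\le Q-\alpha_i$. Hence
\[
\rE\Pi(B,b)\le C\exp\big(-\tfrac12\Delta^2(t_l-t_b)-\tfrac12Q^2(t_n-t_l)\big).
\]
Among the cells of $\cC_n$ with marked point in a given ball of radius $6\cdot2^{-b}$, at most $C4^{n-l}$ have a given value of $l$. Since $Q^2-4=(Q-\gamma)^2\ge\Delta^2$, summing over these cells gives
\begin{equation}\label{e:Pi2}
\sum_B\rE\Pi(B,b)\le C(n+1)\e^{-\Delta^2(t_n-t_b)/2}.
\end{equation}

Now fix a possible value of the whole list $(B_j,b_j)_{j\le k}$. The variable $\Pi(B_j,b_j)$ depends only on the noise in the fine region of $B_j$ and in the set
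\[
\{(y,r):t_{b_j}<r\le t_{n_j},\ |y-x_j|\le\tfrac12\e^{-r}\}.
\]
For $i<j$ we have $n_i\ge n_j$ and $|x_i-x_j|>2\cdot2^{-b_j}+2\cdot2^{-n_i}$. Branch $j$ uses only noise after time $t_{b_j}$ and within $\frac322^{-b_j}$ of $x_j$. After that time, branch $i$ uses only noise within $\max(\frac122^{-b_j},\frac322^{-n_i})$ of $x_i$. So the variables $\Pi(B_j,b_j)$ are independent.

By~\eqref{e:Pi1} and Markov's inequality, the probability that $\mathcal G$ holds and this list occurs is at most $\e^{5Qk\epsilon t}\prod_j\rE\Pi(B_j,b_j)$. By the minimality of $b_j$, either $b_j=0$, or $x_j$ is within $6\cdot2^{-b_j}$ of some $x_i$ with $i<j$. We can therefore sum over $B_k,\dots,B_1$ in this order, using~\eqref{e:Pi2}. The number of choices for $k$ and the pairs $(b_j,n_j)$ is polynomial in $t$. Finally, $\sum_j(t_{n_j}-t_{b_j})=(L-k)\log2$. Altogether, for large $t$,
\[
\rP(L\log2>t,\ \mathcal G)\le t^{C_\delta}\e^{C_\delta\epsilon t}\e^{-\Delta^2t/2}.
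\]
Letting $\epsilon\to0$ with $\delta$ fixed completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:err}]
If $L\log2\le t$ and $t$ is large in terms of $\delta$, then $|\cT|\le Ct$ by Lemma~\ref{l:geo}. The number of families of cells of this size which are closed under taking parents is at most exponential in $t$. Thus $\cP$ belongs to a deterministic collection of at most $\e^{C_2t}$ partitions, each with at most $C_2t$ cells, all of generation at most $C_2t$.

By~\eqref{e:osc} and Lemma~\ref{l:cellup}, except with probability $\e^{-2\Delta^2t}$, all cells of these generations satisfy $G_B\le t^{2/3}$ and $\xi_B\le C_3t$. Here $C_2$ and $C_3$ do not depend on $\delta$.

Call $B$ \emph{bad} if $G_B\le t^{2/3}$ and $\xi_B>\epsilon t$. Take $r$ cells with disjoint balls $B^+$, and condition on the noise outside their fine regions. By Subsection~\ref{ss:cells} and Lemma~\ref{l:cellup}, they are all bad with probability at most $\e^{-cr\epsilon t}$ when $t$ is large. Choose $r=r(\epsilon)$ so that, for large $t$,
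\[
\e^{C_2t}(C_2t)^r\e^{-cr\epsilon t}\le\e^{-2\Delta^2t}.
\]
Except with this probability, no partition in the collection contains $r$ bad cells with disjoint balls $B^+$.

Outside the two exceptional events, Vitali's covering lemma covers the bad cells of $\cP$ by fewer than $r$ balls $B^*$ with $B\in\cP$. Each of these has $\mu$-mass at most $\delta$. Therefore $\sum_{B\in\cP}\mu(B)\xi_B\le\epsilon t+r\delta C_3t$, and it is enough to take $\delta<\epsilon/(rC_3)$.
\end{proof}

\section{The path integral and its symmetries}\label{s:PI}
\begin{proof}[Proof of Theorem~\ref{t:PI}]
In~\eqref{e:PI}, change variables from $c$ to the area $A=\e^{\gamma c}Z$. We have $\beta\cS(\Phi+c,g)=\lambda(\cK+\log A)-4\beta\kappa_0$. So for a nonnegative function $F$ of the area, Tonelli's theorem gives
\[
\langle F\rangle_{\beta,z}=C_{\beta,z}\,\mathcal Z_\beta\int_0^\infty F(A)A^{s-\lambda-1}\e^{-\Lambda A}\,\dd A,\qquad C_{\beta,z}\in(0,\infty).
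\]
For $F=1$, the integral is finite exactly when $\lambda<s$, that is, when $\beta<\fd s/4$.

Now apply Theorem~\ref{t:tails} with $\theta=s$. By~\eqref{e:left}, $\mathcal Z_\beta<\infty$ for all $\lambda\ge0$. For $\lambda<0$, \eqref{e:right} shows that $\mathcal Z_\beta$ is finite if $|\lambda|<2\Delta^2/\fd$ and infinite if $|\lambda|>2\Delta^2/\fd$. This threshold is $\beta=-\Delta^2/2$.

Finally, by~\eqref{e:left} the tail of $\e^{-p\cK}$ under $\rP_s$ lies between two exponential tails. Its moment of order $\lambda/p$ is therefore $\Gamma(1+\lambda/p)\e^{O(\lambda)}$. Stirling's formula gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sym}]
We mark the quantities attached to $\Phi^\tau$ by a superscript $\tau$. For each real $\zeta$ near $\gamma$, the coordinate change rule for the chaos~\cite{BP} gives, almost surely,
\[
M_\zeta^\tau=|\tau'|^{\zeta Q-2-\zeta^2/2}\,\tau^*M_\zeta .
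\]
The exponent vanishes at $\zeta=\gamma$, where its derivative is $Q-\gamma$. The last part of Lemma~\ref{l:conv} allows us to differentiate. We obtain $Z^\tau=Z$ and
\[
\Ent^\tau(\bbS)=\Ent(\bbS)+\fd\int\log|\tau'|\,\dd\mu^\tau .
\]
The identity $|\tau(x)-\tau(y)|^2=|\tau'(x)||\tau'(y)||x-y|^2$ gives $I^\tau=I+\int\log|\tau'|\,\dd\mu^\tau$. So $\cK$ and $\cS$ are invariant. For $\beta=0$, \eqref{e:cov} is the conformal covariance proved in~\cite{DKRV}. Applying it to $F\e^{-\beta\cS}$ gives the general case.

The last claim is the analog of the anomaly formula in~\cite{LRV}. Let $M_\zeta$ and $\mu$ now refer to the field $\Phi+\frac Q2\omega$ in the metric $g$. The chaos of $\Phi$ in the metric $\hat g$ is $\e^{(1+\zeta^2/4-\zeta Q/2)\omega}M_\zeta$. Differentiating as above, the second term in~\eqref{e:S} changes by $-2\int\omega\,\dd\mu$ when we pass from $g$ to $\hat g$.

For a smooth metric $\e^{\omega_1}g$ with normalized area measure $\nu$, the classical K-energy is $S^{\rm cl}(\e^{\omega_1}g,g)=\cE_g(\nu)+2\int\omega_1\dd\nu$. Its cocycle identity (see~\cite[Section~2.1]{LRV}) thus reads
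\[
\cE_{\hat g}(\nu)=\cE_g(\nu)+2\int\omega\,\dd\nu-S^{\rm cl}(\hat g,g).
\]
By mollification this extends to all probability measures of finite logarithmic energy. By Lemma~\ref{l:reg}, $\mu$ is such a measure. Adding the changes in the two terms of~\eqref{e:S} proves the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.
\bibitem{AHS} J. Aru, Y. Huang and X. Sun. Two perspectives of the 2D unit area quantum sphere and their equivalence. \emph{Comm. Math. Phys.} 356, 2017.
\bibitem{BW} G. Baverez and M. D. Wong. Fusion asymptotics for Liouville correlation functions. Preprint, 2018.
\bibitem{Bec} W. Beckner. Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality. \emph{Ann. of Math.} 138, 1993.
\bibitem{BP} N. Berestycki and E. Powell. \emph{Gaussian Free Field and Liouville Quantum Gravity}. Cambridge University Press; arXiv:2404.16642.
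\bibitem{Big} J. D. Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} 20, 1992.
\bibitem{BFK} A. Bilal, F. Ferrari and S. Klevtsov. 2D quantum gravity at one loop with Liouville and Mabuchi actions. \emph{Nuclear Phys. B} 880, 2014.
\bibitem{BV} B. Bonnefont and V. Vargas. The left tail of the subcritical derivative martingale in a branching random walk. arXiv:2312.13811.
\bibitem{CL} E. Carlen and M. Loss. Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$. \emph{Geom. Funct. Anal.} 2, 1992.
\bibitem{CHM} X. Chen, Y. Huang and H. Ma. Left tail of the derivative martingale in a Gaussian BRW in the entire subcritical regime. arXiv:2508.11983.
\bibitem{DKRV} F. David, A. Kupiainen, R. Rhodes and V. Vargas. Liouville quantum gravity on the Riemann sphere. \emph{Comm. Math. Phys.} 342, 2016.
\bibitem{FHL} M. Fels, L. Hartung and O. Louidor. Gaussian free field on the tree subject to a hard wall I: Bounds. arXiv:2409.00541.
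\bibitem{FKZ} F. Ferrari, S. Klevtsov and S. Zelditch. Gravitational actions in two dimensions and the Mabuchi functional. \emph{Nuclear Phys. B} 859, 2012.
\bibitem{Jego} A. Jego. Derivatives of Gaussian multiplicative chaos. arXiv:2601.19614.
\bibitem{JSW} J. Junnila, E. Saksman and C. Webb. Decompositions of log-correlated fields with applications. \emph{Ann. Appl. Probab.} 29, 2019.
\bibitem{KRV} A. Kupiainen, R. Rhodes and V. Vargas. Local conformal structure of Liouville quantum gravity. \emph{Comm. Math. Phys.} 371, 2019.
\bibitem{LRV} H. Lacoin, R. Rhodes and V. Vargas. Path integral for quantum Mabuchi K-energy. \emph{Duke Math. J.} 171(3):483--545, 2022; arXiv:1807.01758.
\bibitem{Sid} Z. \v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 1967.
\end{thebibliography}
\end{document}
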